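\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\mathfrak f}
\newcommand{\Ht}{\tilde H^1}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}
\title[Optimal regularity for singular magnetic operators]{Optimal regularity of every order for anisotropic magnetic operators with general codimension singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the local regularity of solutions to $(iM\nabla+A)^2u=0$ when $A$ has a Hardy-type singularity along a subspace of codimension $n\ge2$. Siclari and Vita proved $C^{0,\alpha}$ and $C^{1,\alpha}$ estimates strictly below a spectral threshold, under three structural conditions on $M$ and $A$. We remove these conditions and prove $C^{k,\alpha}$ estimates for every $k$, whenever $k+\alpha$ is smaller than the infimum $\gamma_*$ of the first indicial exponent. For Dini continuous coefficients we give a necessary and sufficient condition for regularity at $k+\alpha=\gamma_*$. This condition holds for all transversal potentials, but it fails for an analytic non-transversal one. The Dini condition cannot be weakened, and every operator in the class has solutions that vanish exactly to the predicted order.
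\end{abstract}
\maketitle

\section{Introduction}
Fix integers $2\le n\le d$. We write $z=(x,y)\in\R^{d-n}\times\R^n$, $\theta=y/|y|$ and $\Sigma_0=\{y=0\}$. The balls $B_R\subset\R^d$ and $B_R'\subset\R^{d-n}$ are centered at the origin, and $B'_R$ is a point if $n=d$. We consider
\begin{equation}\label{eq}
L_mu:=\nabla_m^*\nabla_mu=0\quad\text{in }B_R,\qquad \nabla_mu:=iM\nabla u+Au,\qquad A(z)=\frac{a(x,\theta)}{|y|}+b(z).
\end{equation}
The coefficients are real, and the matrix $N=M^TM$ satisfies $\lambda\le N\le\Lambda$ with $\lambda>0$. Throughout the paper we assume that, for some $q>d$ and some concave modulus of continuity $\omega$,
\begin{equation}\label{hp}
\begin{gathered}
|M(z)-M(z')|\le\omega(|z-z'|),\qquad \norm{a(x,\cdot)-a(x',\cdot)}_{L^\infty(\Sp)}\le\omega(|x-x'|),\\
\norm{a}_{L^\infty}+\norm{b}_{L^q(B_R)}\le L.
\end{gathered}
\end{equation}
We say that $\omega$ is \emph{Dini} if $\int_0^1\omega(t)\,dt/t<\infty$. A \emph{weak solution} in a ball $B$ is a complex function $u\in L^2(B)\cap H^1_{loc}(B\setminus\Sigma_0)$ such that $\nabla_mu\in L^2(B)$ and $\int\nabla_mu\cdot\overline{\nabla_m\varphi}=0$ for all $\varphi\in C_c^\infty(B\setminus\Sigma_0)$. This includes the weak solutions of \cite{SV}.

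The closest earlier work is that of Siclari and Vita \cite{SV}, who introduced \eqref{eq} to model thin solenoids. Let $N_1,N_2,N_3$ be the $xx$, $xy$ and $yy$ blocks of $N$. They assume
\begin{equation}\label{hpSV}
N_2(x,0)=0,\qquad M^{-1}a\cdot(0,y)=0,\qquad\text{and the positivity of an explicit Hardy constant.}
\end{equation}
They define an exponent $\gamma_1(M,a)$ through an eigenvalue problem on $\Sp$, and prove $C^{k,\alpha}$ estimates for $k\in\{0,1\}$ and $k+\alpha<\gamma_1(M,a)$. Their proof combines blow-up with the domain perforations of \cite{CFV}. They suggest that higher regularity holds when $\gamma_1(M,a)$ is large.

For an isolated transversal singularity with $M=\mathrm{Id}$, Felli, Ferrero and Terracini \cite{FFT} had obtained exact asymptotics and the critical H\"older exponent; see \cite{FFT2} for cylindrical electric potentials. For smooth coefficients, estimates in weighted spaces whose weight avoids the indicial roots belong to the general theory of cones and edges \cite{Kon,Maz,MR}, and varying roots are studied in \cite{KrM,ScV}. We do not claim that principle as new. Our concern is the class \eqref{hp}, and in particular what happens at the threshold.

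\subsection{Main results and techniques}
A \emph{frozen datum} is a pair $\f=(M_0,a_0)\in GL_d(\R)\times L^\infty(\Sp,\R^d)$. It defines
\[
\nabla_\f v=iM_0\nabla v+|y|^{-1}a_0(\theta)v,\qquad L_\f=\nabla_\f^*\nabla_\f .
\]
A complex number $\zeta$ is a \emph{root} of $\f$ if $|y|^\zeta\psi(\theta)$ solves $L_\f v=0$ in $\R^d\setminus\Sigma_0$ for some $\psi\in H^1(\Sp)\setminus\{0\}$. Set
\[
\gamma(\f):=\min\{\Rea\zeta:\ \zeta\text{ is a root of }\f,\ \Rea\zeta\ge0\}.
\]
Let $\kappa(\f)$ be the dimension of the space of those solutions that are finite sums of terms $|y|^\zeta(\log|y|)^j\psi(\theta)$ with $\Rea\zeta=\gamma(\f)$. We call $\f$ \emph{transversal} if
\begin{equation}\label{trans}
M_0^{-1}a_0(\theta)\cdot(N_2N_3^{-1}\theta,\theta)\quad\text{does not depend on }\theta,
\end{equation}
where the blocks are those of $M_0^TM_0$. For the operator in \eqref{eq} we put
\[
\f(x):=(M(x,0),a(x,\cdot)),\quad \gamma(x):=\gamma(\f(x)),\quad\kappa(x):=\kappa(\f(x)),\quad \gamma_*:=\inf_{B_R'}\gamma ,
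\]
and we call $L_m$ transversal if every $\f(x)$ is. Under \eqref{hpSV}, $L_m$ is transversal and $\gamma_*=\gamma_1(M,a)$, by Lemma \ref{roots}. From now on we assume $\gamma_*>0$, as in \cite{SV}, but \emph{none} of the conditions \eqref{hpSV}. We will see that $\kappa_*:=\max_{\overline{B_R'}}\kappa$ is finite.

\begin{theorem}[Order of vanishing]\label{T1}
Let $u$ be a weak solution in $B_R$ with $\norm u_{L^2(B_R)}\le1$, and let $r<R$. The following bounds hold in $B_r\setminus\Sigma_0$.
\begin{enumerate}[(i)]
\item For every $\e>0$, $|u(x,y)|\le C_\e|y|^{\gamma(x)-\e}$.
\item If $L_m$ is transversal, then $|u(x,y)|\le C|y|^{\gamma(x)}\exp\big(C\int_{|y|}^R\omega(t)\frac{dt}t\big)$.
\item If $\int_0^1\omega(t)|\log t|^{\kappa_*-1}\frac{dt}t<\infty$, then $|u(x,y)|\le C|y|^{\gamma(x)}(1+|\log|y||)^{\kappa_*-1}$.
\end{enumerate}
\end{theorem}

To estimate derivatives we need the usual interior hypotheses, but only in scale invariant form. Let $k\ge0$ be an integer and $\alpha\in(0,1]$. We say that $(k,\alpha)$ is \emph{admissible} in either of two cases. The first is $k=0$ and $\alpha\le1-d/q$. The second is that, for some integer $l\ge1$ and some $\beta\in(0,1)$ with $l+\beta\ge k+\alpha$,
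\begin{equation}\label{adm}
\norm{M(z+|y|\,\cdot)}_{C^{l-1,\beta}}+|y|\,\norm{A(z+|y|\,\cdot)}_{C^{l-1,\beta}}\le L\qquad\text{for all }z\in B_R\setminus\Sigma_0 .
\end{equation}
Here the norms are taken on the part of $B_{1/2}$ where the functions are defined. For example, if $k\ge1$, $\alpha<1$ and $M,a,b\in C^{k-1,\alpha}$, then $(k,\alpha)$ is admissible and $\omega$ can be chosen Dini.

\begin{theorem}[Schauder $C^{k,\alpha}$ estimates]\label{T2}
Let $(k,\alpha)$ be admissible. Assume that either
\begin{enumerate}[(i)]
\item $k+\alpha<\gamma_*$, or
\item $k+\alpha=\gamma_*$, $\omega$ is Dini and $L_m$ is transversal.
\end{enumerate}
Then every weak solution in $B_R$ belongs to $C^{k,\alpha}_{loc}(B_R)$, and it vanishes on $\Sigma_0$ together with its derivatives up to order $k$. Moreover, for $r<R$,
\begin{equation}\label{main}
\norm u_{C^{k,\alpha}(B_r)}\le C\norm u_{L^2(B_R)}.
\end{equation}
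\end{theorem}

Theorem \ref{T2} contains Theorems 1.1 and 1.2 of \cite{SV}. Already for $k=1$ it reaches $\alpha=\gamma_1(M,a)-1$, and it asks only $a\in C^{0,\alpha}$ in place of $a\in C^{0,\bar\alpha}$ with $\bar\alpha>\alpha$. If $a(x,\cdot)$ has a given modulus of continuity on $\Sp$, as in \cite{SV}, the constant in \eqref{main} depends only on the dimensions, radii, exponents, moduli, $\lambda,\Lambda,L$ and $\gamma_*$.

It is natural to ask whether transversality can also be dropped in (ii). The next two theorems answer this question. Let $K(x)\in[1,\infty]$ be the best constant in
\[
\norm{v(t\,\cdot)}_{L^2(B_1)}\le K(x)\,t^{\gamma_*}\norm v_{L^2(B_1)},\qquad 0<t\le1,
\]
where $v$ ranges over the weak solutions of $L_{\f(x)}v=0$ in $B_1$ that depend on $y$ only.

\begin{theorem}[The critical exponent]\label{T3}
Let $(k,\alpha)$ be admissible, $k+\alpha=\gamma_*$, and let $\omega$ be Dini. The following are equivalent.
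\begin{enumerate}[(a)]
\item For every ball $B\subset B_R$, all weak solutions in $B$ belong to $C^{k,\alpha}_{loc}(B)$.
\item $K$ is locally bounded in $B_R'$.
\end{enumerate}
When they hold, so does \eqref{main}. Condition (b) is satisfied if $L_m$ is transversal. It is also satisfied if $\kappa(x)=1$ whenever $\gamma(x)=\gamma_*$.
\end{theorem}

\begin{theorem}[Optimality]\label{T4}
\leavevmode
\begin{enumerate}[(i)]
\item For every $x_0\in B_R'$ there is a weak solution $u$ in a ball around $z_0=(x_0,0)$ with
\begin{equation}\label{order}
\lim_{t\to0^+}\frac{\log\norm{u(z_0+t\,\cdot)}_{L^2(B_1)}}{\log t}=\gamma(x_0).
\end{equation}
It is not $C^{k,\alpha}$ near $z_0$ for any $k+\alpha>\gamma(x_0)$, unless $\gamma(x_0)$ is an integer and $L_{\f(x_0)}$ annihilates a nonzero homogeneous polynomial of that degree.
\item For every concave modulus $\omega$ that is not Dini, there is an operator satisfying \eqref{hp} and \eqref{hpSV}, with $\gamma_*=1/2$, that has a weak solution outside $C^{0,1/2}_{loc}$.
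\item For $d=3$, $n=2$, $M=\mathrm{Id}$ and $b=0$, there is an analytic $a=a(\theta)$ with $\gamma_*\in(0,1)$ and a weak solution $|y|^{\gamma_*}(\psi_0(\theta)\log|y|+\psi_1(\theta))$, where $\psi_0\not\equiv0$. This solution is not in $C^{0,\gamma_*}_{loc}$.
\end{enumerate}
\end{theorem}

Polynomial profiles do occur. If $d=3$, $n=2$, $M=\mathrm{Id}$ and $a=(2,0,0)$, then $\gamma=2$ and $|y|^2$ is a solution. We do not determine the exact regularity in this exceptional integer case.

Since solutions vanish on $\Sigma_0$, the theorems reduce to a decay estimate. We encode the decay of frozen solutions in a compact dilation operator $T$ of spectral radius $2^{-\gamma}$. The dyadic rescalings of $u$ then solve a perturbed recursion $u_{j+1}=Tu_j+e_j$, and no perforation is needed.

Several ingredients are classical. Summing dyadic comparisons with frozen solutions is a standard way to use a Dini condition \cite{Wang}, and exponential factors like the one in Theorem \ref{T1}(ii) appear in \cite{KM}. The invariant cone of Section \ref{s5} is in the spirit of \cite{Sim}. The determinant argument there comes from the stability theory of linear differential equations \cite{Bel}. The example in Theorem \ref{T4}(iii) is suggested by the double eigenvalues of the complex Mathieu equation \cite{MG}.

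\subsection{Application to solenoids}
Let $d=3$, $n=2$, $M=\mathrm{Id}$ and $y=|y|(\cos\vartheta,\sin\vartheta)$, with polar unit vectors $e_r,e_\vartheta$. Up to a rotation, the straight solenoids with steady current in \cite[Appendix A.1]{SV} generate
\begin{equation}\label{sol}
A=|y|^{-1}(\tau\sin\vartheta,\ \phi\, e_\vartheta),\qquad \tau,\phi\in\R .
\end{equation}
Their example with loops tilted by an angle $\beta$ has $\phi=\frac12$ and $|\tau|=\frac12\tan\beta$.

\begin{corollary}\label{C}
Let $A$ be as in \eqref{sol} with $\tau\ne0$ and any $\phi$, integer values included. Then $\gamma_*^2\ge\sqrt{1+\tau^2}-1$, and all weak solutions are $C^{k,\alpha}_{loc}$ with $k+\alpha=\gamma_*$. In particular, they are $C^k$ as soon as $|\tau|>k\sqrt{k^2+2}$.
\end{corollary}

\section{Functional setting}
\subsection{Roots of the frozen operator}
Fix $\f=(M_0,a_0)$ and let $\nu=(n-2)/2$. We have $\nabla_\f(|y|^\zeta\psi)=|y|^{\zeta-1}D_\zeta\psi$, where
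\[
D_\zeta\psi=iM_0(0,\zeta\psi\,\theta+\nabla_{\Sp}\psi)+a_0\psi .
\]
Testing with products of functions of $x$, $|y|$ and $\theta$ shows that $|y|^\zeta\psi$ is a solution if and only if $P_\f(\zeta)\psi=0$, where
\[
\langle P_\f(\zeta)\psi,\varphi\rangle:=\int_{\Sp}D_\zeta\psi\cdot\overline{D_{-2\nu-\bar\zeta}\,\varphi}.
\]
The operator $P_\f(\zeta):H^1(\Sp)\to H^{-1}(\Sp)$ is polynomial in $\zeta$ and norm continuous in $\f$. It is Fredholm of index zero, by G\aa rding's inequality, and $P_\f(\zeta)^*=P_\f(-2\nu-\bar\zeta)$. Hence the set of roots is symmetric about the line $\Rea\zeta=-\nu$.

We can normalize $M_0$ by the substitution $z=J\tilde z$, where
\[
J=\begin{bmatrix}(N_1-N_2N_3^{-1}N_2^T)^{1/2}&N_2N_3^{-1/2}\\0&N_3^{1/2}\end{bmatrix},\qquad JJ^T=M_0^TM_0 .
\]
This substitution preserves functions of $y$ alone and their homogeneity, and therefore the roots. Since $M_0J^{-T}$ is orthogonal, it turns $\f$ into $(\mathrm{Id},\tilde a)$, where
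\[
\tilde a(\tilde\theta)=\frac{J^TM_0^{-1}a_0(\theta)}{|N_3^{1/2}\tilde\theta|},\qquad\theta=\frac{N_3^{1/2}\tilde\theta}{|N_3^{1/2}\tilde\theta|}.
\]
Write $\tilde a=(\tilde a',\,p\,\tilde\theta+\tilde a_T)$ with $\tilde a_T$ tangent to $\Sp$. The function $p$ equals the quantity in \eqref{trans}. In these coordinates
\begin{equation}\label{pencil}
P(\zeta)=H+\nu^2-(\zeta+\nu-ip)^2,\qquad H:=(i\nabla_{\Sp}+\tilde a_T)^2+|\tilde a'|^2 .
\end{equation}
We denote by $0\le\mu_1\le\mu_2\le\dots$ the eigenvalues of $H$.

\begin{lemma}\label{roots}
The number $\gamma(\f)$ is well defined and upper semicontinuous in $\f$. No root satisfies $-2\nu<\Rea\zeta<0$. Moreover $\gamma(\f)\ge-\nu+\sqrt{\nu^2+\mu_1}$, with equality if $\f$ is transversal.
\end{lemma}
\begin{proof}
If $P(\zeta)\psi=0$ and $\norm\psi_{L^2}=1$, taking the real part of $\langle P(\zeta)\psi,\psi\rangle$ gives
\begin{equation}\label{real}
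\Rea\zeta\,(\Rea\zeta+2\nu)=\langle H\psi,\psi\rangle+\int_{\Sp}(\Ima\zeta-p)^2|\psi|^2 .
\end{equation}
This proves the gap and the lower bound. It also shows that the roots in any vertical strip form a bounded set, which is finite by the analytic Fredholm theorem. If $p$ is constant, the roots are $ip-\nu\pm\sqrt{\nu^2+\mu_j}$.

To see that roots exist in general, we use Keldysh's theorem \cite{Kel}, \cite[Chapter V, \S9]{GK}. It states that if $G$ is injective, self-adjoint and in a Schatten class, and $C_0,C_1$ are compact, then the eigenvectors and associated vectors of the pencil $I-C_0-sGC_1-s^2G^2$ are complete. Take $G=(H+\nu^2+1)^{-1/2}$, which lies in a Schatten class by the min-max principle. With $s=\zeta+\nu$, the operator $GP(\zeta)G$ has the required form, with $C_0=G(1-p^2)G$ and $C_1=-2ipG$. So a root exists. By the symmetry and the gap, there is one with $\Rea\zeta\ge0$.

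Finally, let $\f_j\to\f$ and let $\zeta_0$ be a root of $\f$ with $\Rea\zeta_0=\gamma(\f)$. On a small circle around $\zeta_0$, the inverses $P_{\f_j}^{-1}$ are uniformly bounded for large $j$. If infinitely many $\f_j$ had no root inside the circle, the maximum principle would bound the corresponding $P_{\f_j}(\zeta_0)^{-1}$. Then $P_\f(\zeta_0)$ would be invertible, which is false. Thus there are roots $\zeta_j$ of $\f_j$ converging to $\zeta_0$. Reflecting those with $\Rea\zeta_j<-\nu$ and using the gap, we get $\limsup\gamma(\f_j)\le\gamma(\f)$.
\end{proof}

Let $\mathcal K$ be the closure of $\{\f(x):x\in B_R'\}$. It is compact by \eqref{hp}, and $\gamma\ge\gamma_*$ on $\mathcal K$ by Lemma \ref{roots}. Our constants may depend on $\mathcal K$.

In the proof of Theorem \ref{T2}, $\mathcal K$ may be replaced by any larger compact set on which $\gamma\ge\gamma_*$, consisting of transversal data in case (ii). For instance, one may take all such data with given $\lambda,\Lambda,L$ and a given modulus of continuity on $\Sp$. This set is compact by the Arzel\`a--Ascoli theorem and Lemma \ref{roots}, which gives the dependence of the constant stated after Theorem \ref{T2}.

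\subsection{Hardy inequalities}
For an open set $D$, let $\Ht(D)$ be the space of those $v\in H^1_{loc}(D\setminus\Sigma_0)$ for which
\[
\norm v_{\Ht(D)}^2:=\int_{D\setminus\Sigma_0}\Big(|\nabla v|^2+\frac{|v|^2}{|y|^2}\Big)<\infty .
\]
Multiplying by cut-off functions $\eta(|y|/\e)$ shows that the functions vanishing near $\Sigma_0$ are dense. So $\Ht(B)\subset H^1(B)$ for every ball $B$. Also, the closure $\Ht_0(B)$ of $C_c^\infty(B\setminus\Sigma_0)$ contains all compactly supported elements of $\Ht(B)$. We set $X=\Ht(B_1)$ and write $\norm\cdot$ for its norm. A \emph{cell} is a set $\{|x-\bar x|<\ell,\ \ell<|y|<4\ell\}$ with $\ell>0$.

\begin{lemma}\label{hardy}
We have $\gamma(\f)>0$ if and only if there is a constant $C$ such that
\begin{equation}\label{cell}
\norm v_{\Ht(D)}\le C\norm{\nabla_\f v}_{L^2(D)}\qquad\text{for all cells $D$ and all }v\in H^1(D).
\end{equation}
The set $\{\gamma>0\}$ is open, and $C$ is locally uniform on it. On this set, \eqref{cell} also holds for $D=\R^d$ and $v\in\Ht(\R^d)$.
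\end{lemma}
\begin{proof}
If $\gamma(\f)=0$, then \eqref{real} gives a nonzero $v=|y|^\zeta\psi$ with $\nabla_\f v=0$. So \eqref{cell} fails.

Conversely, suppose that \eqref{cell} fails. By scaling and translation it fails on $D=\{|x|<1,\ 1<|y|<4\}$. Rellich's theorem then gives $v\ne0$ with $\nabla v=i\mathcal Av$ in $D$, where $\mathcal A=|y|^{-1}M_0^{-1}a_0$. The modulus $|v|$ is constant, say $1$. Hence $v$ is Lipschitz and $\mathcal A$ is locally a gradient. As $\mathcal A$ does not depend on $x$, its $x$-components have vanishing $y$-derivatives. They are homogeneous of degree $-1$, so they vanish, and $v=v(y)$.

For $1<t<4$, the function $v(ty)\overline{v(y)}$ has zero gradient on the annulus $1<|y|<4/t$. Therefore $v(t\theta)=g(t)\psi(\theta)$. In the identity $tg'(t)/g(t)=iM_0^{-1}a_0(\theta)\cdot(0,\theta)$, both sides must equal a constant $ic$ with $c\in\R$. Thus $\nabla_\f(|y|^{ic}\psi)=0$ everywhere off $\Sigma_0$, and $\gamma(\f)=0$.

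Inequality \eqref{cell} is stable under small perturbations of $\f$. To obtain it on $\R^d$, sum over a covering of $\R^d\setminus\Sigma_0$ by cells with bounded overlap.
\end{proof}

\subsection{Energy and interior estimates}
Let $z_0=(x_0,0)$, $\f=\f(x_0)$ and $B_\rho(z_0)\subset B_R$. On $B_1$ define
\[
\nabla_\rho v:=iM(z_0+\rho\,\cdot)\nabla v+\rho A(z_0+\rho\,\cdot)v,\qquad\delta(\rho):=\omega(\rho)+\rho^{1-d/q}.
\]
If $D$ is $B_1$ or a cell contained in $B_1$, then \eqref{hp} and the H\"older and Sobolev inequalities give
\begin{equation}\label{pert}
\norm{\nabla_\rho v-\nabla_\f v}_{L^2(D)}\le C\delta(\rho)\norm v_{\Ht(D)} .
\end{equation}
So there is $\rho_0>0$, independent of $x_0$, with the following property. For $\rho\le\rho_0$, inequality \eqref{cell} holds with $\nabla_\rho$ in place of $\nabla_\f$, both on such cells and on $\Ht_0(B_1)$. Summing over cells shows that weak solutions belong to $\Ht_{loc}$.

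Let $u$ be a weak solution in $B_\rho(z_0)$, let $U=u(z_0+\rho\,\cdot)$ and let $\eta\in C_c^\infty(B_1)$ be real. Testing the equation with $\eta^2U$ gives
\[
\int|\nabla_\rho(\eta U)|^2=\int|M(z_0+\rho\,\cdot)\nabla\eta|^2|U|^2 .
\]
We obtain the Caccioppoli inequality
\begin{equation}\label{cacc}
\norm{U(t\,\cdot)}\le C_t\norm U_{L^2(B_1)},\qquad0<t<1 .
\end{equation}
The same inequality holds for weak solutions of $L_\f U=0$ in $B_1$.

Away from $\Sigma_0$ we use the classical $L^p$ and Schauder estimates for the elliptic system solved by the real and imaginary parts; see \cite[Chapters 5 and 6]{Mor}, and also \cite[Section 4]{SV}. Let $U\in H^1(B_{1/2})$ solve $(i\hat M\nabla+\hat A)^2U=0$, with $\hat M^T\hat M$ uniformly elliptic. If $\hat M$ is uniformly continuous and $\hat A\in L^q$, then $\norm U_{C^{0,1-d/q}(B_{1/4})}\le C\norm U_{L^2(B_{1/2})}$. If $\hat M,\hat A\in C^{l-1,\beta}$, the same bound holds for the $C^{l,\beta}$ norm. The constants depend only on the corresponding bounds for the coefficients. Hence, if $(k,\alpha)$ is admissible and $u$ is a weak solution in $B_{|y|/2}(z)$,
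\begin{equation}\label{int}
\norm{u(z+|y|\,\cdot)}_{C^{k,\alpha}(B_{1/4})}\le C\norm{u(z+|y|\,\cdot)}_{L^2(B_{1/2})}.
\end{equation}
The pair $(0,1-d/q)$ is always admissible.

\section{Decay of frozen solutions}
Let $\gamma(\f)>0$, and let $Y\subset X$ be the subspace of solutions of $L_\f v=0$. For $v\in X$, Lemma \ref{hardy} and the Lax--Milgram theorem give a unique $\mathcal Hv\in Y$ with $\mathcal Hv-v\in\Ht_0(B_1)$. Define
\[
T=T_\f:X\to X,\qquad Tv:=(\mathcal Hv)(\cdot/2).
\]
This operator is norm continuous in $\f$. It is compact, by \eqref{cacc} and Rellich's theorem. Dilations preserve $Y$, so $T^jv=(\mathcal Hv)(2^{-j}\cdot)$ for $j\ge1$. For $\mu\ne0$, let $V_\mu$ be the generalized eigenspace of $T$, which is finite dimensional.

\begin{proposition}\label{spec}
The spectral radius of $T$ is $\varrho=2^{-\gamma(\f)}$. If $|\mu|>\varrho/2$, the elements of $V_\mu$ depend on $y$ only. The space $\bigoplus_{|\mu|=\varrho}V_\mu$ has dimension $\kappa(\f)$.
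\end{proposition}
\begin{proof}
Let $\varrho$ be the spectral radius. A root $\zeta$ with $\Rea\zeta=\gamma(\f)$ gives an eigenfunction $|y|^\zeta\psi\in Y$ with eigenvalue $2^{-\zeta}$. So $\varrho\ge2^{-\gamma(\f)}$.

Since $V_\mu=TV_\mu$, every $v\in V_\mu$ extends to a solution in $B_2$. Its difference quotients in a direction $x_h$ are again solutions. By \eqref{cacc}, it follows that $\partial_{x_h}v\in Y$. The identity $T\partial_{x_h}v=2\partial_{x_h}Tv$ shows that $\partial_{x_h}$ maps $V_\mu$ into $V_{2\mu}$. The latter space is trivial when $|\mu|>\varrho/2$, which proves the second claim.

The dilations $v\mapsto v(e^{-t}\cdot)$, $t\ge0$, commute with $T$ on $Y$. They therefore form a continuous semigroup on $V_\mu$, with generator $-z\cdot\nabla$. Let $|\mu|=\varrho$ and put this generator in Jordan form. We find that $V_\mu$ is spanned by sums $\sum_j|y|^\zeta(\log|y|)^j\psi_j(\theta)$, where $\zeta$ is a root with $2^{-\zeta}=\mu$. The condition $v/|y|\in L^2$ forces $\Rea\zeta>-\nu$, and then $\Rea\zeta\ge0$ by Lemma \ref{roots}. Hence $\varrho=2^{-\gamma(\f)}$. Conversely, every solution counted by $\kappa(\f)$ is annihilated by a product of powers of operators $T-2^{-\zeta}$ with $\Rea\zeta=\gamma(\f)$.
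\end{proof}

\begin{proposition}\label{powers}
Let $\gamma(\f_0)>0$. There are $\varrho_1<2^{-\gamma(\f_0)}$, a constant $C$ and a neighborhood of $\f_0$ in which the following statements hold.
\begin{enumerate}[(i)]
\item The Riesz projection $\Pi=\Pi_\f$ of $T_\f$ associated with $\{|\mu|>\varrho_1\}$ is continuous in $\f$, and its rank is $\kappa(\f_0)\ge\kappa(\f)$. Its range consists of solutions depending on $y$ only, and $\norm{T^j(I-\Pi)}\le C\varrho_1^j$.
\item The function $\gamma$ is continuous, and $\norm{T^j}\le C(1+j)^{\kappa(\f_0)-1}2^{-j\gamma(\f)}$.
\item If $\f$ is transversal, then $\norm{T^j}\le C2^{-j\gamma(\f)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\varrho_0=2^{-\gamma(\f_0)}$. Choose $\varrho_1\in(\varrho_0/2,\varrho_0)$ so that $T_{\f_0}$ has no spectrum in $\{\varrho_1\le|\mu|<\varrho_0\}$. For $\f$ near $\f_0$, the resolvent of $T_\f$ is uniformly bounded on $\{|\mu|=\varrho_1\}$, and the eigenvalues outside this circle vary continuously \cite[Chapter IV, \S3]{Kato}. So $\gamma$ is continuous, and we may assume $\varrho_1<\varrho<2\varrho_1$. Now (i) follows from Cauchy's formula and Proposition \ref{spec}.

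For (ii), choose an orthonormal basis of $\Ran\Pi$ in which $T$ is triangular. Then $T$ is the sum of a diagonal matrix of norm $\varrho$ and a bounded, strictly triangular matrix. Expand the $j$-th power of this sum. Every product with at least $\kappa(\f_0)$ strictly triangular factors vanishes, and this gives (ii).

For (iii), let $v\in\Ran\Pi$ and use the coordinates of \eqref{pencil}, where $p$ is constant. Expand $v$ in the eigenfunctions of $H$. The $j$-th coefficient solves an Euler equation with exponents $ip-\nu\pm\sqrt{\nu^2+\mu_j}$. The minus sign is excluded, because $v/|y|\in L^2$. Apply Parseval's identity on each sphere $\{|\tilde y|=\mathrm{const}\}$ and integrate. This gives
\[
\norm{v(t\,\cdot)}_{L^2(E)}\le t^{\gamma(\f)}\norm v_{L^2(E)},\qquad0<t\le1,
\]
where $E\subset B_1$ is the largest ellipsoid of the form $JB_c$. Since $E$ contains a ball of uniform radius, \eqref{cacc} gives $\norm{T^jv}\le C2^{-j\gamma(\f)}\norm v$. Together with (i), this proves (iii).
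\end{proof}

By compactness, (iii) holds uniformly on the transversal elements of $\mathcal K$, and (ii) holds uniformly on $\mathcal K$ with $\kappa_*$ in place of $\kappa(\f_0)$.

\section{H\"older and Schauder estimates}
Fix $z_0=(x_0,0)$ and $\rho\le\rho_0$. Let $u\in\Ht(B_\rho(z_0))$ be a weak solution, and put
\[
T=T_{\f(x_0)},\qquad u_j:=u(z_0+2^{-j}\rho\,\cdot)\in X,\qquad\delta_j:=\delta(2^{-j}\rho).
\]

\begin{proposition}\label{iter}
We have
\begin{equation}\label{rec}
u_{j+1}=Tu_j+e_j,\qquad\norm{e_j}\le C\delta_j\norm{u_j}.
\end{equation}
Suppose in addition that $\norm{T^j}\le C_0(1+j)^s2^{-j\sigma}$ for all $j$, where $s\ge0$ and $\sigma\le\gamma(x_0)$. Then
\begin{equation}\label{decay}
\norm{u_j}\le C_0(1+j)^s2^{-j\sigma}\exp\Big(CC_0\sum_{h<j}(1+h)^s\delta_h\Big)\norm{u_0}.
\end{equation}
\end{proposition}
\begin{proof}
Let $w=u_j-\mathcal Hu_j\in\Ht_0(B_1)$. We test the equations of $u_j$ and $\mathcal Hu_j$ with $w$. By Lemma \ref{hardy} and \eqref{pert},
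\[
c\norm w^2\le\int|\nabla_\f w|^2=\int\big(\nabla_\f u_j\cdot\overline{\nabla_\f w}-\nabla_{2^{-j}\rho}u_j\cdot\overline{\nabla_{2^{-j}\rho}w}\big)\le C\delta_j\norm{u_j}\norm w .
\]
This is \eqref{rec}, with $e_j=w(\cdot/2)$. Iterating it gives
\begin{equation}\label{duh}
u_j=T^ju_0+\sum_{h<j}T^{j-1-h}e_h .
\end{equation}
The numbers $m_j=2^{j\sigma}(1+j)^{-s}\norm{u_j}$ therefore satisfy
\[
m_j\le C_0m_0+CC_0\sum_{h<j}(1+h)^s\delta_hm_h .
\]
The discrete Gronwall inequality yields \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\rho=\min\{\rho_0,(R-r)/2\}$ and $z=(x,y)\in B_r$. If $|y|>\rho/4$, the interior estimates suffice. Otherwise, take $z_0=(x,0)$ and choose $j$ with $2|y|\le2^{-j}\rho<4|y|$. By \eqref{cacc}, $\norm{u_0}\le C\norm u_{L^2(B_R)}$. By \eqref{int}, for any admissible pair,
\begin{equation}\label{whit}
\norm{u(z+|y|\,\cdot)}_{C^{k,\alpha}(B_{1/4})}\le C\norm{u_j}.
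\end{equation}
In particular $|u(z)|\le C\norm{u_j}$. We now apply \eqref{decay}, with the bounds of Proposition \ref{powers}.

For (i), take $s=0$ and $\sigma=\gamma(x)-\e/2$. Since $\delta_h\to0$, the exponential factor is at most $C_\e2^{j\e/2}$. For (ii), take $s=0$ and $\sigma=\gamma(x)$, and note that $\sum_{h<j}\delta_h\le C+C\int_{|y|}^R\omega(t)\,dt/t$. For (iii), take $s=\kappa_*-1$ and $\sigma=\gamma(x)$. The series $\sum(1+h)^s\delta_h$ then converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Normalize $\norm u_{L^2(B_R)}=1$. In both cases, the previous proof bounds the right-hand side of \eqref{whit} by $C|y|^{k+\alpha}$. Hence, in $B_r\setminus\Sigma_0$,
\[
|D^hu(z)|\le C|y|^{k+\alpha-h}\quad(0\le h\le k),
\]
and, for $z'\in B_r$ with $|z-z'|<|y|/4$,
\[
|D^ku(z)-D^ku(z')|\le C|z-z'|^\alpha .
\]
Extend all these derivatives by zero on $\Sigma_0$. By the first bound they are continuous, and those of order $h<k$ are differentiable on $\Sigma_0$ with zero differential. So $u\in C^k(B_r)$.

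It remains to consider two points with $|y'|\le|y|\le4|z-z'|$. For these, the first bound gives $|D^ku(z)-D^ku(z')|\le C|y|^\alpha\le C|z-z'|^\alpha$.
\end{proof}

\section{The critical exponent and optimality}\label{s5}
\subsection{Solutions with the slowest decay}
Fix $z_0=(x_0,0)\in B_R$. Let $T,\Pi,\varrho_1$ be associated with $\f=\f_0=\f(x_0)$ as in Proposition \ref{powers}. Put $\varrho=2^{-\gamma(x_0)}$ and $V=\Ran\Pi$. All eigenvalues of $T|_V$ have modulus $\varrho$.

\begin{lemma}\label{cone}
For small $\rho$ there is a linear map $\Phi\mapsto u^\Phi$, from $V$ to the weak solutions in $\Ht(B_\rho(z_0))$, with the following properties. The maps $\Psi_j:V\to V$ given by $\Psi_j\Phi:=\varrho^{-j}\Pi u_j^\Phi$ are invertible, and
\begin{equation}\label{fin}
\Psi_{j+1}=(\varrho^{-1}T+F_j)\Psi_j\quad\text{with }\norm{F_j}\le C\delta_j .
\end{equation}
\end{lemma}
\begin{proof}
Let $u_0^\Phi\in\Phi+\Ht_0(B_1)$ be the solution of the rescaled equation given by the Lax--Milgram theorem. Since $\Phi\in Y$, \eqref{pert} gives $\norm{u_0^\Phi-\Phi}\le C\delta_0\norm\Phi$.

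Fix $\varrho_2\in(\varrho_1,\varrho)$. By the spectral radius formula, $X$ has an equivalent norm $|\cdot|$ such that $|Tv|\ge\varrho_2|v|$ on $V$ and $|Tv|\le\varrho_1|v|$ on $\ker\Pi$. Let $\Phi\neq0$. For small $\rho$, the function $u_0=u_0^\Phi$ lies in the cone
\[
\{v:\ |(I-\Pi)v|\le|\Pi v|,\ \Pi v\ne0\}.
\]
If $u_j$ lies in this cone, then \eqref{rec} gives
\[
|\Pi u_{j+1}|\ge(\varrho_2-C\delta_j)|\Pi u_j|,\qquad|(I-\Pi)u_{j+1}|\le(\varrho_1+C\delta_j)|\Pi u_j| .
\]
Take $\rho$ so small that $2C\delta_0<\varrho_2-\varrho_1$. Then every $u_j$ lies in the cone. In particular $\Psi_j$ is injective, hence invertible, and $\norm{u_j}\le C\norm{\Pi u_j}$. Apply $\Pi$ to \eqref{rec}. Since $e_j$ is linear in $\Phi$, we obtain \eqref{fin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(i)]
Take $u=u^\Phi$ with $\Phi\ne0$. For any $\e>0$, there is a norm on $V$ in which $|\varrho^{-1}Tv|\ge(1-\e)|v|$. Since $\delta_j\to0$, \eqref{fin} implies $\liminf\norm{u_j}^{1/j}\ge\varrho$. On the other hand, \eqref{decay} gives $\limsup\norm{u_j}^{1/j}\le\varrho$. By \eqref{cacc}, these two facts prove \eqref{order}.

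Suppose now that $u\in C^{k,\alpha}$ near $z_0$, with $k+\alpha>\gamma(x_0)$. By \eqref{order}, its Taylor polynomial of degree $k$ at $z_0$ is nonzero, and the lowest homogeneous part $Q$ has degree $\gamma(x_0)$. The functions $t^{-\gamma(x_0)}u(z_0+t\,\cdot)$ converge to $Q$ locally uniformly. By \eqref{cacc}, they also converge weakly in $X$. Finally, \eqref{pert} gives $L_{\f(x_0)}Q=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Write $T_x=T_{\f(x)}$ and set
\[
\hat K(x):=\sup_{j\ge0}2^{j\gamma_*}\norm{T_x^j}.
\]
By \eqref{cacc}, $K\le C\hat K$. By \eqref{cacc} and Proposition \ref{powers}(i), we also have $\hat K\le CK$ locally. So we may replace $K$ with $\hat K$ in (b).

By Proposition \ref{powers}(ii), $\hat K$ is bounded near every point where $\gamma>\gamma_*$ or $\kappa=1$. By Proposition \ref{powers}(iii), it is bounded if $L_m$ is transversal. This proves the last two assertions of the theorem.

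If (b) holds, then \eqref{decay} with $s=0$ and $\sigma=\gamma_*$ gives $\norm{u_j}\le C2^{-j\gamma_*}\norm{u_0}$, locally uniformly in $x_0$. The proof of Theorem \ref{T2} then yields (a) and \eqref{main}.

Now assume (a). Fix $x_0$ with $\gamma(x_0)=\gamma_*$, so that $\varrho=2^{-\gamma_*}$. We must show that $\hat K$ is bounded near $x_0$. The solutions $u^\Phi$ of Lemma \ref{cone} are $C^{k,\alpha}_{loc}$. Since $k<\gamma_*$, Theorem \ref{T1}(i) shows that their derivatives up to order $k$ vanish on $\Sigma_0$. As $V$ is finite dimensional, Taylor's formula gives
\begin{equation}\label{ub}
|u^\Phi|\le C|y|^{\gamma_*}\norm\Phi\qquad\text{in }B_{\rho/2}(z_0).
\end{equation}

\textbf{Step 1. $\hat K$ is finite everywhere.}
By \eqref{ub} and \eqref{cacc}, the maps $\Psi_j$ are uniformly bounded. By \eqref{fin}, the ratio $|\det\Psi_{j+1}|/|\det\Psi_j|$ is nonzero and equals $1+O(\delta_j)$. The Dini condition gives $\sum\delta_j<\infty$, so $\inf_j|\det\Psi_j|>0$. Hence
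\begin{equation}\label{inv}
\sup_j\norm{\Psi_j^{-1}}<\infty .
\end{equation}
For fixed $j$, \eqref{fin} shows that $\Psi_{h+j}\Psi_h^{-1}\to(\varrho^{-1}T|_V)^j$ as $h\to\infty$. These powers are therefore uniformly bounded, and $\hat K(x_0)<\infty$. The same argument applies at every point where $\gamma=\gamma_*$. At all other points we already know that $\hat K$ is finite.

\textbf{Step 2. $\hat K$ is bounded near $x_0$.}
Fix an integer $h\ge3$. The constants in this step do not depend on $h$. For $|x-x_0|<\rho/4$, put
\[
v_j^\Phi:=\varrho^{-h}u^\Phi\big((x,0)+2^{-h-j}\rho\,\cdot\big).
\]
By \eqref{ub} and \eqref{cacc}, $\norm{v_j^\Phi}\le C\varrho^j\norm\Phi$. We apply \eqref{rec} and \eqref{duh} at the point $(x,0)$, and solve for the term $T_x^jv_0^\Phi$. With $S_h:=\sum_{j\ge h}\delta_j$, this gives
\begin{equation}\label{back}
\varrho^{-j}\norm{T_x^jv_0^\Phi}\le C\big(1+S_h\hat K(x)\big)\norm\Phi\qquad\text{for all }j .
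\end{equation}
Let $\Pi_x=\Pi_{\f(x)}$ be as in Proposition \ref{powers}. Translations in $x$ are strongly continuous in $\Ht_{loc}$. Hence the map $\Phi\mapsto\Pi_xv_0^\Phi$ tends to $\Psi_h$ as $x\to x_0$. By \eqref{inv}, for $x$ in a neighborhood of $x_0$ that depends on $h$, this map is a bijection from $V$ onto $\Ran\Pi_x$, and its inverse is bounded by $C$.

Apply $\Pi_x$ to $T_x^jv_0^\Phi$ in \eqref{back}, and use $\norm{T_x^j(I-\Pi_x)}\le C\varrho^j$. In that neighborhood we obtain
\[
\hat K(x)\le C\big(1+S_h\hat K(x)\big).
\]
Choose $h$ with $CS_h\le1/2$. Since $\hat K(x)$ is finite, we conclude that $\hat K(x)\le2C$. \qed

\subsection{Two counterexamples}
\begin{proof}[Proof of Theorem \ref{T4}(ii)]
Take $d=n=2$, $R=1$, $A=e_\vartheta/(2|y|)$ and $M=\sigma\,\mathrm{Id}$, where $\sigma=1+\omega(|y|)$. Then \eqref{hp} and \eqref{hpSV} hold, and $\gamma_*=1/2$. Put $t=-\log|y|$. A radial function $u=g(t)$ is a weak solution if $g\in H^1(0,\infty)$ and $(\sigma^2g')'=g/4$.

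Let $g$ be the solution with $g(0)=1$, obtained by minimization. It is positive. Indeed, if $g(t_0)=0$, testing with $g$ on $(t_0,\infty)$ shows that $g$ vanishes there, and then everywhere.

The function $w=-\sigma^2g'/g$ solves $w'=w^2/\sigma^2-1/4$, and $\sigma$ is nonincreasing in $t$. If $w(t_0)>\sigma(t_0)/2$ for some $t_0$, then $w$ blows up in finite time, which is impossible. Hence $-g'/g\le1/(2\sigma)$, and so
\[
u(y)\ge|y|^{1/2}\exp\Big(\frac12\int_{|y|}^1\frac{\omega(s)}{1+\omega(s)}\,\frac{ds}s\Big).
\]
The integral diverges as $y\to0$, while $u(0)=0$ by Theorem \ref{T1}. Thus $u\notin C^{0,1/2}_{loc}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(iii)]
Let $\e>0$ be small, and let $c=O(\e)$ be a positive number to be chosen. Take
\[
a=\Big(\big(\tfrac14+2c\cos\vartheta-\e^2\sin^2\vartheta\big)^{1/2},\ \e\sin\vartheta\,e_r+\tfrac12e_\vartheta\Big).
\]
By \eqref{pencil}, the function $|y|^\zeta e^{i\vartheta/2}\chi(\vartheta)$ is a solution if and only if
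\begin{equation}\label{hill}
-\chi''+\big[(c+\e\zeta)e^{i\vartheta}+(c-\e\zeta)e^{-i\vartheta}\big]\chi=(\zeta^2-\tfrac14)\chi,\qquad\chi(\vartheta+2\pi)=-\chi(\vartheta).
\end{equation}

\textbf{Step 1. Choice of $c$.}
On $2\pi$-antiperiodic functions, $-\partial_\vartheta^2$ has the double eigenvalues $\frac14,\frac94,\dots$. The Mathieu operator $-\partial_\vartheta^2+2s\cos\vartheta$ preserves parity. On even functions, the eigenvalue $\frac14$ is simple, with eigenfunction $\cos(\vartheta/2)$. For $s$ in a small complex disc, it continues to a holomorphic eigenvalue
\[
E(s)=\tfrac14+s+O(s^2),
\]
which is real for real $s$. It has an eigenfunction $\chi_s$ that is holomorphic in $s$ and entire in $\vartheta$. The shift $\vartheta\mapsto\vartheta+\pi$ shows that the only other eigenvalue near $\frac14$ is $E(-s)$.

Put $Z(s)=(\frac14+E(s))^{1/2}$ and $G(s)=s^2+\e^2Z(s)^2$. The function $G$ has a real critical point $s_0=-\e^2/2+O(\e^4)$, which is nonzero. Choose $c=G(s_0)^{1/2}$. By Rouch\'e's theorem, $G-c^2$ has exactly two zeros in a disc independent of $\e$. So the double zero $s_0$ is its only zero there.

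\textbf{Step 2. The only possible root with $0\le\Rea\zeta\le1$ is $Z(s_0)$.}
Let $\zeta$ be such a root. By \eqref{hill}, the number $\zeta^2-\frac14$ lies within distance $2c+2\e|\zeta|$ of $\{\frac14,\frac94,\dots\}$. Its real part is at most $\frac34-(\Ima\zeta)^2$. Hence $\zeta^2=\frac12+O(\e)$.

Write $(c+\e\zeta)(c-\e\zeta)=s^2$, so that $s=O(\e)$. Solutions of \eqref{hill} are entire, and a complex shift $\vartheta\mapsto\vartheta+t$ multiplies the two coefficients by $e^{it}$ and $e^{-it}$. If $s\ne0$, a shift turns \eqref{hill} into the Mathieu equation with parameter $s$. So $\zeta=Z(s)$ for a suitable choice of the sign of $s$. If $s=0$, shifts make the potential arbitrarily small, and again $\zeta=Z(0)$. In both cases $G(s)=c^2$, and therefore $s=s_0$.

\textbf{Step 3. The logarithmic solution.}
For real $s$ near $s_0$, choose a smooth complex function $t(s)$ with $se^{it(s)}=c+\e Z(s)$. Then
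\[
se^{-it(s)}=c-\e Z(s)+\frac{G(s)-c^2}{c+\e Z(s)}=c-\e Z(s)+O\big((s-s_0)^2\big).
\]
Consequently the functions
\[
U_s:=|y|^{Z(s)}e^{i\vartheta/2}\chi_s(\vartheta+t(s))
\]
satisfy $L_mU_s=O((s-s_0)^2)$, locally uniformly off $\Sigma_0$. So both $U_{s_0}$ and $\partial_sU_s|_{s=s_0}$ are solutions. The first one and Step 2 give $\gamma_*=Z(s_0)=2^{-1/2}+O(\e^2)$. The second one has the required form, because $Z'(s_0)\ne0$.
\end{proof}

\appendix
\section{The tilted solenoid}
\begin{proof}[Proof of Corollary \ref{C}]
The potential \eqref{sol} is transversal, independent of $x$ and smooth off $\Sigma_0$. By Lemma \ref{roots}, $\gamma_*^2$ is the first eigenvalue of $(i\partial_\vartheta+\phi)^2+\tau^2\sin^2\vartheta$ on the circle. By the diamagnetic inequality, it is at least the first eigenvalue of $-\partial_\vartheta^2+\tau^2\sin^2\vartheta$.

Let $c=\sqrt{1+\tau^2}-1$ and $w=\exp(\frac c2\cos^2\vartheta)$. Since $\tau^2=c^2+2c$,
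\[
-w''+\tau^2\sin^2\vartheta\,w=(c+c^2\sin^4\vartheta)\,w\ge cw .
\]
Testing with the positive first eigenfunction gives $\gamma_*^2\ge c>0$. Theorem \ref{T2}(ii) now applies, and $c>k^2$ exactly when $\tau^2>k^2(k^2+2)$.
\end{proof}

\end{document}
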